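\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\CW}{\ensuremath{\mathrm{CW}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}

\title{False-name-proof Hiring of a Team:\\ The True Exponent and the Need to Pay Losers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwasaki, Kempe, Salek and Yokoo gave a false-name-proof mechanism for hiring a team. Its frugality ratio is at most $2^n$ on set systems with $n$ elements, provided that every agent owns one element. We show that the right exponent is a local quantity. Group together the elements that lie in the same feasible sets. If there are $m$ groups, each shared by at most $d$ agents, then the optimal ratio of payment to replacement cost is exactly $(m-1)2^{d-1}$, with or without randomization. If agents own arbitrarily many elements, it grows by at most an additive $d$. For path auctions with one edge per agent, we find the optimal ratio for the subdivisions of each individual graph within a factor of $2$.

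When agents own several elements, our mechanism may pay agents who lose. We prove that this is unavoidable if agents can freely combine subdividing elements with splitting identities: no deterministic false-name-proof mechanism that pays only winners can always buy a solution. For undirected path auctions, the only exceptions are chains of cycles. Randomization removes the obstacle at a cost of a factor $1+\varepsilon$.
\end{abstract}

\section{Introduction}

A buyer who routes traffic through a network, or assembles contractors for a project, must obtain a \emph{feasible set} of elements from selfish owners with private costs. This is the problem of \emph{hiring a team} \cite{AT,KKT,Talwar}. Its best-known case is the \emph{path auction}, where the feasible sets are the $s$-$t$ paths of a graph. One looks for truthful auctions with a small \emph{frugality ratio}, that is, with a total payment close to what competition justifies.

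If identities cannot be verified, truthfulness is not enough. An agent may spread her elements over several names, or present one element as a chain of elements with different owners. Iwasaki, Kempe, Salek and Yokoo \cite{IKSY} introduced \emph{false-name-proof} mechanisms for this setting. Their main theorem is that, if each agent owns one of the $n$ elements, a multiplicative penalty mechanism MP is false-name-proof with frugality ratio at most $2^n$. They complement it with a worst-case lower bound of $\Omega(2^n)$.

Two questions remain. First, which set systems force an exponential payment? The lower bound uses one element cut into nearly $n$ pieces, but MP also overpays elsewhere. For example, its ratio is $2^{\Omega(n)}$ on an $s$-$t$ edge in parallel with a path of doubled edges, where nothing can have been subdivided. Second, can a false-name-proof mechanism always buy a solution when agents own several elements? This is posed as an open problem in \cite{IKSY}, even for path auctions.

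\subsection{Our contributions}

Call two elements \emph{twins} if they lie in the same feasible sets. Let $m$ be the number of classes of twins, and $d$ the largest number of agents who own elements of one class. We compare payments with the cost of replacing the agent who is hardest to replace. When each agent owns one element, this benchmark is at most the benchmark $\nu$ used in \cite{IKSY}, so our upper bounds also hold for $\nu$.

Our first result is the optimal frugality ratio for all $m$ and $d$. A deterministic mechanism \CW{} has ratio at most $(m-1)2^{d-1}$ when each agent owns one element, and at most $(m-1)2^{d-1}+d$ under arbitrary ownership (Theorem~\ref{thm:upper}). No mechanism, even a randomized one, beats $(m-1)2^{d-1}$ (Corollary~\ref{cor:exact}). In terms of $n$ alone the worst case remains exponential, as it must, but the ratio is polynomial whenever $d=O(\log n)$.

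The lower bound holds system by system. Subdividing a twin-free set system $H$ into at most $d$ pieces per element forces a ratio of $2^{d-1}\alpha(H)$, where $\alpha(H)$ is the eigenvalue of $H$ defined in \cite{CEGP} (Theorem~\ref{thm:lower}). For path auctions with one edge per agent, we match this within a factor of $2$ on every graph (Theorem~\ref{thm:paths}). We also show that the optimal deterministic ratio with $k$ agents is $\Theta(m2^k)$, so no bound in terms of $k$ alone is possible (Theorem~\ref{thm:few}).

Our second result is that the answer to the open problem depends on whether losers may be paid. We allow an agent to subdivide her elements and distribute the pieces among her names in any way. The mechanism \CW{} withstands this, but it sometimes pays losers. If only winners may be paid, then no deterministic false-name-proof mechanism always buys, whatever its frugality (Theorem~\ref{thm:impossible}). Three parallel paths suffice for this, and we determine all undirected graphs on which it happens (Corollary~\ref{cor:graphs}). A randomized mechanism can pay only winners and nearly retain the ratio of \CW{} (Theorem~\ref{thm:random}).

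\subsection{Related Work}

Frugality was introduced by Archer and Tardos \cite{AT} and developed in \cite{ESS,KKT,Talwar}. Karlin, Kempe and Tamir \cite{KKT} defined $\nu$ and gave the square-root mechanism for paths. Chen, Elkind, Gravin and Petrov \cite{CEGP} and Kempe, Salek and Moore \cite{KSM} related frugality to eigenvalues. Minooei and Swamy \cite{MS} studied frugality for vertex cover with agents who own several vertices. These papers do not consider false names.

False-name bids were studied in combinatorial auctions by Yokoo, Sakurai and Matsubara \cite{YSM}. Du, Sami and Shi \cite{DSS} showed that they are incompatible with efficiency in path auctions. Our impossibility result assumes no efficiency. The closest work is \cite{IKSY}, which also gives a mechanism for general ownership that uses a reserve cost and may buy nothing.

Several of our tools are borrowed. The mechanism \CW{} is a weighted Groves mechanism \cite{Groves}, and its exponential weights are inspired by MP. Lemma~\ref{lem:halving} sharpens the halving argument of \cite{IKSY}. Theorem~\ref{thm:lower} combines that lemma with a discrete form of the eigenvector argument of \cite{CEGP}. Lemma~\ref{lem:duel} adapts a step in the proofs of Roberts' theorem \cite{LMN,Roberts} to our restricted domain.

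\section{Preliminaries}

A \emph{set system} $(E,\F)$ has $n$ elements and a family $\F$ of feasible sets. We assume that every element lies in some feasible set. An \emph{owned set system} also specifies a partition of $E$ among agents. A set \emph{avoids} agent $i$ if it contains none of her elements. All systems are \emph{monopoly-free}: each agent is avoided by some feasible set.

Each element $e$ has a private cost $c_e\ge0$ and receives a bid $b_e\ge 0$, both finite. We write $b(S)$ for the total bid on $S$ and $b_i(S)$ for the part due to agent $i$, and likewise for costs. A \emph{mechanism} always chooses a feasible set $S^*$ and pays each agent $i$ an amount $p_i\ge b_i(S^*)$. Her profit is $p_i-c_i(S^*)$. She \emph{loses} if $S^*$ avoids her, and the mechanism \emph{pays only winners} if losers receive $0$. For randomized mechanisms, payments and profits are taken in expectation.

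To \emph{subdivide} an element is to replace it, in every feasible set that contains it, by a sequence of pieces. The mechanism cannot see the history of subdivisions. It knows pieces only by their position, and agents only by the elements they own.

\begin{definition}\label{def:fnp}
An agent \emph{manipulates} by subdividing any of her elements, distributing all her resulting elements among one or more identities, and bidding arbitrarily. She collects the payments to all these identities and incurs her true cost for the chosen set. A mechanism is \emph{false-name-proof} if, for all bids of the others, no manipulation is more profitable than truthful reporting.
\end{definition}

This includes the \emph{identifier splitting} and \emph{self-division} of \cite{IKSY}. It is broader than their formal definition of self-division, in which every piece goes to a new identity that owns nothing else. The broader notion strengthens Theorems~\ref{thm:upper} and~\ref{thm:random}. Theorem~\ref{thm:lower} needs only the narrow one. Theorems~\ref{thm:few} and~\ref{thm:impossible} do use the broader one; in the latter, an agent cuts an element in two and keeps one half under her own name.

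\begin{definition}
A \emph{class} is a maximal set of elements that lie in exactly the same feasible sets. An agent \emph{touches} a class if she owns one of its elements. A system is \emph{twin-free} if all classes are singletons.
\end{definition}

Feasible sets are unions of classes. A manipulation changes neither the number of classes nor which unions of classes are feasible.

\subsection{Frugality}

The \emph{replacement cost} is
\[
\rho(c)=\max_i\ \min\{c(T): T\in\F \text{ avoids } i\}.
\]
The \emph{frugality ratio} of a mechanism on an owned set system is the least $\phi$ such that the total payment, including payments to losers, is at most $\phi\rho(c)$ for all $c$.

When each agent owns one element, \cite{IKSY} uses the following benchmark of \cite{KKT}. Let $S$ be a cheapest feasible set. Then $\nu(c)$ is the minimum of $x(S)$ over all $x\ge c$ such that $x(S\setminus T)\le c(T\setminus S)$ for all $T\in\F$, and such that each $e\in S$ is missing from some $T_e\in\F$ for which equality holds. We have $\nu(c)\ge c(S)$ and $\nu(c)=c(T_e\setminus S)+x(T_e\cap S)\ge c(T_e)$. Hence $\rho\le\nu$.

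In a path auction, let $\delta(c)$ be the least total cost of two edge-disjoint $s$-$t$ paths $P,P'$. Then $\nu(c)\le x(S\setminus P)+x(S\setminus P')\le\delta(c)$.

\subsection{Consequences of the incentive constraints}

Fix a deterministic truthful mechanism and the bids of all agents but $i$. Let $V_i$ be the payment to $i$ when she bids $0$ on everything. Three standard facts follow directly from truthfulness.
\begin{itemize}
\item[(F1)] No bid earns a payment above $V_i$. In particular, $b_i(S^*)\le V_i$.
\item[(F2)] Two bids that lead to the same set earn the same payment.
\item[(F3)] If bids $b_i,b_i'$ lead to sets $S,S'$, then $b_i'(S')-b_i(S')\le b_i'(S)-b_i(S)$.
\end{itemize}
By (F3), the chosen set stays the same if the agent's bid for it increases strictly less than her bid for every other feasible set.

Throughout, a \emph{random index in $[d]$} is distributed as $1+\mathrm{Binomial}(d-1,\frac12)$.

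\begin{lemma}\label{lem:halving}
Let $J_1,\dots,J_d$ be owned set systems, where $J_l$ has agents $1,\dots,l$ and a common set of further agents with fixed bids. Suppose that each agent $h\le l$ of $J_l$ can manipulate so as to produce $J_{l+1}$, appearing there as agents $h$ and $h+1$. Let $V(h,l)$ be the expected payment to $h$ in $J_l$ when agents $1,\dots,l$ bid $0$. Every false-name-proof mechanism satisfies $V(1,1)\ge2^{d-1}\Ex[V(h,d)]$ for a random index $h$ in $[d]$.
\end{lemma}

\begin{proof}
An agent with zero costs must not gain by dividing, so $V(h,l)\ge V(h,l+1)+V(h+1,l+1)$. Induction gives $V(1,1)\ge\sum_h\binom{d-1}{h-1}V(h,d)$.
\end{proof}

\section{A Class-Weighted Mechanism}

In this section we present \CW{} and prove that its ratio is optimal. We then treat path auctions on a given graph, and systems with few agents.

\subsection{The Mechanism \CW}

Let $k_K$ be the number of reported agents who touch class $K$. Give classes and agents the weights
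\[
w_K=2^{-k_K},\qquad \mu_i=\sum_{K\text{ touched by }i}w_K .
\]
The mechanism chooses a feasible set $S^*$ minimizing $\Phi(S)=\sum_j b_j(S)/\mu_j$, breaking ties in favor of inclusion-minimal sets. It pays every agent $i$
\[
p_i=\mu_i\bigl(R_i-O_i(S^*)\bigr),
\]
where
\[
O_i(S)=\sum_{j\ne i}\frac{b_j(S)}{\mu_j},\qquad
R_i=\min_{T\in\F\text{ avoiding }i}\ \sum_{K\subseteq T}\frac{b(K)}{w_K}.
\]
The point of the definition is that $R_i$ uses class weights. Agent $i$ can change the weight of a competitor who shares a class with her, but she cannot change the weight of a class that she does not touch. Given the classes, \CW{} needs one minimum-cost computation for $S^*$ and one per agent.

\begin{theorem}\label{thm:upper}
\CW{} is false-name-proof on all owned set systems. If there are $m$ classes and $d=\max_Kk_K$, its frugality ratio is at most $(m-1)2^{d-1}+d$. If each agent owns one element, it pays only winners, and its ratio is at most $(m-1)2^{d-1}\le2^{n-2}$.
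\end{theorem}

\begin{proof}
We have $\mu_j\ge w_K$ whenever $j$ touches $K$. Hence $R_i\ge\Phi(S^*)$, which gives $p_i\ge b_i(S^*)$. If agent $i$ reports truthfully, $S^*$ minimizes $O_i(S)+c_i(S)/\mu_i$. Her profit is then $g(\mu_i)$, where
\begin{equation}\label{eq:g}
g(z)=\max_{S\in\F}\ \bigl[z\bigl(R_i-O_i(S)\bigr)-c_i(S)\bigr].
\end{equation}

Now let her manipulate, using a set $Z$ of identities, and mark the new quantities with primes. If she touches $K$, and $l_K\ge1$ of her identities do so, then $w'_K=2^{1-l_K}w_K$. All other class weights are unchanged. This has three consequences.
\begin{enumerate}
\item $\sum_{a\in Z}\mu'_a=\sum_K l_K2^{1-l_K}w_K\le\mu_i$, where $K$ ranges over the classes she touches.
\item $\mu'_j\le\mu_j$ for every other agent $j$. Hence $O'_a(S)\ge O_i(S)$ for all $a\in Z$ and all $S$.
\item $R'_a\le R_i$ for all $a\in Z$, since a set that avoids $i$ also avoids $a$ and contains no class whose weight has changed.
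\end{enumerate}
If $S'$ is now chosen, then $0\le p'_a\le\mu'_a(R_i-O_i(S'))$ for each $a\in Z$. Her profit is therefore at most $\mu_i(R_i-O_i(S'))-c_i(S')\le g(\mu_i)$. So \CW{} is false-name-proof.

For frugality, note that $p_i\le\mu_iR_i\le\mu_i2^d\rho(c)$. Since $l2^{-l}\le\frac12$ for all integers $l\ge1$,
\[
\sum_i\mu_i=\sum_Kk_K2^{-k_K}\le\frac{m-1}{2}+d2^{-d}.
\]
This proves the first bound.

If each agent owns one element, then $R_i$ is the minimum of $\Phi$ over the feasible sets avoiding $i$, so losers receive $0$. The set $S^*$ is inclusion-minimal and the system is monopoly-free, so $S^*$ omits a class. The winners thus have total weight at most $(m-1)/2$, which gives the second bound. Finally, $m-1\le2^{m-2}$ and $m+d-1\le n$.
\end{proof}

\subsection{A Matching Lower Bound}

We recall the eigenvalue of a set system $H$ from \cite{CEGP}. Call $W\subseteq E$ \emph{monopoly-free} if $W\setminus\{u\}$ contains a feasible set for every $u\in W$. Its \emph{dependency graph} joins $u,v\in W$ if $W\setminus\{u,v\}$ contains no feasible set. Then $\alpha(H)$ is the largest adjacency eigenvalue of any such graph.

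For twin-free $H$, let $H[d]$ be the family of systems obtained by cutting each element into at most $d$ pieces, each with its own owner.

\begin{theorem}\label{thm:lower}
Let $H$ be twin-free. Every mechanism on $H[d]$ that is truthful and immune to self-division has frugality ratio at least $2^{d-1}\alpha(H)$ on some member of $H[d]$. This holds even if it is randomized and pays losers. If $H$ is a path auction, the bound also holds for the benchmark $\nu$.
\end{theorem}

\begin{proof}
Let $\phi$ be the largest ratio on $H[d]$, which we may assume is finite. Choose $W$ and a component $\Gamma$ of its dependency graph with eigenvalue $\alpha=\alpha(H)$. Let $q$ be a positive eigenvector of $\Gamma$, so that the sum of $q_uq_v$ over the edges of $\Gamma$ is $\alpha\|q\|^2/2$.

Fix an integer $N$ and $\varepsilon>0$. All elements outside $W$ bid a large number $L$, and bids that we do not mention are $0$. Since $W$ is monopoly-free, $\rho$ is at most the total bid inside $W$. In a path auction the same holds for $\nu$, because $W$ contains two edge-disjoint paths by Menger's theorem.

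For an edge $uv$ of $\Gamma$, cut both $u$ and $v$ into $d$ pieces, and draw independent random indices $h,h'$ in $[d]$. For $i,j\in[N]$, let piece $h$ of $u$ bid $iq_u/N$ and piece $h'$ of $v$ bid $jq_v/N$. Let $x_{uv}(i,j)$ be the probability that $u$ is bought, averaged over $h,h'$. An element outside $W$ is bought with probability at most $\phi(q_u+q_v)/L$, which is below $\varepsilon$ for large $L$. Otherwise $u$ or $v$ is bought. Hence
\begin{equation}\label{eq:pair}
x_{uv}(i,j)+x_{vu}(j,i)\ge1-\varepsilon .
\end{equation}

Fix $j$, and let $U(i)$ be the expected profit of piece $h$ of $u$ when its cost is $iq_u/N$. Truthfulness gives $U(i-1)\ge U(i)+x_{uv}(i,j)\,q_u/N$, and $U(N)\ge0$. Therefore $U(0)\ge(q_u/N)\sum_ix_{uv}(i,j)$.

Now consider the system in which only $v$ is cut and its piece $h'$ bids $jq_v/N$. By Lemma~\ref{lem:halving}, the undivided element $u$ is paid at least $2^{d-1}U(0)$ on average over $h'$. This system and these bids are the same for all neighbors $u$ of $v$, so
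\[
\phi\,\frac{jq_v}{N}\ \ge\ 2^{d-1}\sum_{u\sim v}\frac{q_u}{N}\sum_{i=1}^Nx_{uv}(i,j).
\]
Multiply by $Nq_v$, sum over $v$ and $j$, and apply \eqref{eq:pair}:
\[
\phi\,\frac{N(N+1)}2\,\|q\|^2\ \ge\ 2^{d-1}(1-\varepsilon)N^2\,\frac{\alpha\|q\|^2}{2}.
\]
Letting $N\to\infty$ and $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $m\ge2$ and $d\ge1$, and consider all systems with $m$ classes, each touched by at most $d$ agents. If each agent owns one element, the optimal worst-case ratio of a false-name-proof mechanism is exactly $(m-1)2^{d-1}$; with respect to $\nu$, it is $\Theta(m2^d)$. Under arbitrary ownership, it lies between $(m-1)2^{d-1}$ and $(m-1)2^{d-1}+d$. All of this holds with or without randomization.
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. Let $H$ have $m$ elements, and let all sets of size $m-1$ be feasible. The dependency graph of $E$ is complete, so $\alpha(H)=m-1$.

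For $\nu$ and $m\ge4$, take two disjoint $s$-$t$ paths with $\lfloor m/4\rfloor$ edges each and double every edge. Add $s$-$t$ edges until there are $m$ edges. This system is twin-free. The dependency graph of the two original paths is complete bipartite, so $\alpha\ge\lfloor m/4\rfloor$. For $m<4$, use $m$ parallel edges.
\end{proof}

\subsection{Path Auctions on a Given Graph}

For paths, Theorem~\ref{thm:lower} is nearly tight on every graph. We use the square-root mechanism of \cite{KKT} through the following facts, which are the single-path case of the analysis in \cite[Section~5]{CEGP}. On a directed graph $G$, that mechanism selects a path by a monotone rule, and the threshold bids of the winners sum to at most $\alpha(G)\delta(c)$. Moreover, $\delta(c)\le2\nu(c)$.

\begin{theorem}\label{thm:paths}
Let $G$ be a twin-free directed path auction, and let each agent own one edge. There is a false-name-proof mechanism on the subdivisions of $G$ whose ratio on $G[d]$ with respect to $\nu$ is at most $2^d\alpha(G)$, for every $d$. This is at most twice the optimum.
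\end{theorem}

\begin{proof}
If an edge $e$ of $G$ appears as $l$ pieces with total bid $b(e)$, submit the bid $2^{l-1}b(e)$ to the square-root mechanism on $G$. Let $\theta_e$ be the threshold of $e$ there, which depends only on the other edges. Pay each winning piece its own threshold $2^{1-l}\theta_e-\beta$, where $\beta$ is the total bid on the other pieces of $e$.

Suppose that its owner presents a piece as $r\ge1$ pieces and wins. She receives at most $r(2^{2-l-r}\theta_e-\beta)\le2^{1-l}\theta_e-\beta$, which is her original threshold. So no manipulation helps.

The pieces of $e$ together receive at most $\theta_e$. On $G[d]$, the total payment is thus at most $\alpha(G)2^{d-1}\delta(c)\le2^d\alpha(G)\nu(c)$. The last claim follows from Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Systems with Few Agents}

With $k$ agents we have $d\le k$, so \CW{} has ratio $O(m2^k)$. The examples above have at least $m$ agents, and one might hope to drop the factor $m$ when $k$ is small. For deterministic mechanisms, this is impossible.

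\begin{theorem}\label{thm:few}
Let $m\ge4$ and $k\ge3$. Consider a deterministic false-name-proof mechanism for path auctions that has a finite ratio on each owned set system, and that may pay losers. On some system with $m$ classes and $k$ agents, its ratio is at least $(m-3)2^{k-4}$.
\end{theorem}

\begin{proof}
Put $q=m-2$ and $D=k-2$. Take an edge $a=(s,t)$, an edge $f=(s,v)$, and parallel edges $e_1,\dots,e_q$ from $v$ to $t$. The paths are $A=\{a\}$ and $B_j=\{f,e_j\}$.

The edge $f$ has its own owner. The other agents form $q$ groups, each of size between $1$ and $D$. Agent $(j,h)$ of group $j$ owns the $h$th piece of $e_j$ and one piece of $a$, and the pieces of $a$ are in lexicographic order of their owners. Her bid is a pair $(x,y)$, with $x$ on $e_j$ and $y$ on $a$. She can enlarge her group by dividing both pieces, so Lemma~\ref{lem:halving} applies. Let $\phi\ge1$ bound the ratios on these finitely many systems.

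By (F1), there is an $r$ such that, in each of these systems, $A$ is chosen when $f$ bids $r$ and everyone else bids $(0,1)$. From now on $f$ bids $r$. Change the other bids one at a time from $(0,1)$ to any $(x,0)$. By (F3), $A$ stays chosen. Together with (F2), this shows:
\begin{equation}\label{eq:max}
\text{if every $y$ is $0$, each group member $i$ is paid exactly $V_i$.}
\end{equation}

Fix $M>0$, $Y>\phi(r+M+1)$ and $L>\phi Y$. Let two groups $p\ne j$ have size $D$, and let every other group be a single agent bidding $(L,0)$. In the \emph{trial of $(p,h)$ against $(j,h')$}, the former bids $(M,Y)$, the latter bids $(M+1,0)$, and the rest of these two groups bid $(0,0)$.

If $(p,h)$ bid zero instead, we would have $\rho\le r+M+1$. Hence $V_{(p,h)}<Y$, and $A$ is not chosen in the trial. In the trial itself $\rho\le Y$, so no bid of $L$ is accepted. Thus $B_p$ or $B_j$ is chosen. Call the trial a \emph{success} if $B_p$ is chosen; in that case $V_{(p,h)}\ge M$.

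If the trial fails and $(j,h')$ changes her bid to $(M,Y)$, then $B_j$ stays chosen by (F3). If the reverse trial also failed, $B_p$ would be chosen at that same profile. So at least one of the two trials succeeds. By averaging over $j$ and over a random index $h'$ in $[D]$, we find $(j,h')$ with
\[
\sum_{p\ne j}\Pr_h\bigl[\text{the trial of $(p,h)$ against $(j,h')$ succeeds}\bigr]\ge\frac{q-1}2,
\]
where $h$ is a random index in $[D]$.

Now let only group $j$ have size $D$. Let $(j,h')$ bid $(M+1,0)$, the rest of her group $(0,0)$, and the single agent of each other group $(L,0)$. By Lemma~\ref{lem:halving} and \eqref{eq:max}, these $q-1$ single agents together receive at least $(q-1)2^{D-2}M$.

Finally, merge them into one agent with zero costs. The resulting system has $m$ classes and $k$ agents, and $\rho=r+M+1$. The merged agent could split and bid as above, so she is paid at least $(q-1)2^{D-2}M$. Some $j$ occurs for arbitrarily large $M$, and letting $M\to\infty$ proves the bound.
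\end{proof}

\section{Mechanisms That Pay Only Winners}

When agents touch several classes, $R_i$ can exceed $\Phi(S^*)$ for a losing agent $i$, and \CW{} then pays her. We show that deterministic mechanisms cannot avoid this, while randomized ones can.

\subsection{An Impossibility Result}

\begin{definition}
A \emph{triangle} consists of three distinct feasible sets $S_1,S_2,S_3$ such that, for all $a\ne b$, the only feasible subsets of $S_a\cup S_b$ are $S_a$ and $S_b$.
\end{definition}

Three parallel paths form a triangle, for example.

\begin{theorem}\label{thm:impossible}
If a set system contains a triangle, then no deterministic mechanism on its owned subdivisions is false-name-proof and pays only winners.
\end{theorem}

The idea is that two competitors share an element, and either of them could have inserted a new agent into it. The new agent earns an unbounded amount. To deter the insertion, the mechanism would have to treat each of the two competitors worse relative to the other.

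Suppose that such a mechanism exists. Below, $\{a,b,c\}=\{1,2,3\}$. Let $P_a=S_a\setminus(S_b\cup S_c)$, which is nonempty, and let $Q=E\setminus(S_1\cup S_2\cup S_3)$. Every feasible set other than $S_a$ and $S_b$ meets $P_c\cup Q$.

We use two owned systems. In $I$, agent $a\in\{1,2,3\}$ owns one piece of every element outside $S_a$. Each element of $S_1\cap S_2\cap S_3$ has a separate owner, who always bids $0$. To obtain $I'$, take an element of $P_3$. Between its two pieces, which belong to agents 1 and 2, insert a third piece owned by a new agent $0$. Either of agents 1 and 2 can turn $I$ into $I'$ by a manipulation.

A \emph{regular} bid of agent $a$ is given by positive numbers $y_a(b),y_a(c),o_a$. She spreads $y_a(b)$ evenly over her pieces of $P_b$, and $y_a(c)$ over her pieces of $P_c$. She bids $o_a$ on each of her pieces of $Q$, and $0$ elsewhere. With $y_a(a)=0$, her bid for $S_l$ is $y_a(l)$ for each $l$.

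By (F1), if $y_a(c)$ and $o_a$ are large enough given the others' bids, then $S_a$ or $S_b$ is chosen. We then say that agent $a$ \emph{blocks} $c$.

\begin{lemma}\label{lem:duel}
Consider $I$, or $I'$ with a fixed bid of agent $0$. Let $y,y'$ be regular profiles, and put $\Delta_l=y_l(a)-y_l(b)$ and $\Delta'_l=y'_l(a)-y'_l(b)$. Suppose that $\Delta'_a<\Delta_a$ and $\Delta'_b<\Delta_b$, and that either $\Delta'_c<\Delta_c$ or agent $c$ bids the same in both. If $S_a$ is chosen at $y$, then $S_b$ is not chosen at $y'$.
\end{lemma}

\begin{proof}
Suppose that it is. We define a third regular profile $y''$, in which agent $c$ bids as in $y'$. For $l\in\{a,b\}$, choose $y''_l(a)-y''_l(b)$ strictly between $\Delta'_l$ and $\Delta_l$. Choose $y''_l(c)$ and $o''_l$ so large that, starting from either $y$ or $y'$, her bid rises more for every set meeting $P_c\cup Q$ than for $S_a$ or $S_b$. Choose them for agent $b$ first, and then for agent $a$, large enough that $a$ also blocks $c$ at $y''$.

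Start from $y'$ and move agents $a$ and $b$ to $y''$ one at a time. By (F3), $S_b$ stays chosen, so it is chosen at $y''$.

Start instead from $y$ and move $a$ and $b$. By (F3), $S_a$ stays chosen. If agent $c$ must still move, then $\Delta'_c<\Delta_c$, and (F3) rules out $S_b$ after her move. Since $a$ blocks $c$, the set $S_a$ is chosen at $y''$, a contradiction.
\end{proof}

Let $\sigma_3$ be the regular bid of agent 3 with all three numbers equal to $1$. Fix $C>0$ larger than both $V_1$ and $V_2$ in $I$, when agent 3 bids $\sigma_3$ and the other of agents 1 and 2 bids zero. Define the regular bids
\[
\sigma_1(X):\ y_1(2)=o_1=X,\ y_1(3)=C;\qquad
\sigma_2(Z):\ y_2(1)=o_2=Z,\ y_2(3)=C.
\]
The next lemma says that agents 1 and 2 can together force $S_3$, however much agent 0 asks.

\begin{lemma}\label{lem:force}
For each $M\ge0$ there is an $X_M$ with the following property. In $I'$, if agent $0$ bids $M$, then $S_3$ is chosen at $(\sigma_1(X_M),\sigma_2(Z),\sigma_3)$ for all large $Z$.
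\end{lemma}

\begin{proof}
We use three regular profiles, in which unspecified numbers equal $1$.

In the first, $y_1(3)=y_2(3)=C+2$ and $y_3(1)=y_3(2)=o_3=R$, where $R$ is so large that agent 3 blocks both 1 and 2. Then $S_3$ is chosen. The differences $y_l(3)-y_l(1)$, for $l=1,2,3$, are $(C+2,\,C+1,\,-R)$.

In the second, $y_1(3)=y_2(3)=C+1$, $y_3(1)=R+1$ and $y_3(2)=\frac12$. Agent 1 blocks 2 by setting $y_1(2)=o_1=X_M$; this defines $X_M$. The differences are now $(C+1,\,C,\,-R-1)$. Lemma~\ref{lem:duel} rules out $S_1$, so $S_3$ is chosen. Here the differences $y_l(3)-y_l(2)$ are $(C+1-X_M,\,C+1,\,-\frac12)$.

The third is $(\sigma_1(X_M),\sigma_2(Z),\sigma_3)$, with $Z$ so large that agent 2 blocks 1. The differences $y_l(3)-y_l(2)$ are $(C-X_M,\,C,\,-1)$. Lemma~\ref{lem:duel} rules out $S_2$, so $S_3$ is chosen.
\end{proof}

From now on, agent 3 bids $\sigma_3$, and agent 0 bids $0$ unless stated otherwise. Let $V_1(Z)$ and $V_1'(Z)$ be the values of $V_1$ in $I$ and $I'$ when agent 2 bids $\sigma_2(Z)$. Define $V_2(X)$ and $V_2'(X)$ symmetrically.

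\begin{lemma}\label{lem:gap}
$V_1(Z)-V_1'(Z)\to\infty$ as $Z\to\infty$, and $V_2(X)-V_2'(X)\to\infty$ as $X\to\infty$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. Let $C_0$ be the sum of all the bids in $\sigma_1(X_0)$. For large $Z$, this bid leads to $S_3$ in $I'$, with some payment $\pi(Z)$ to agent 1. An agent with these costs does not prefer to bid zero, so $\pi(Z)\ge V_1'(Z)-C_0$.

Fix $M>0$, let agent 1 bid $\sigma_1(X_M)$, and let $Z$ be large. By Lemma~\ref{lem:force}, agent 0 wins if she bids $M$. If she bids $0$, she therefore still wins by (F3), and is paid at least $M$ by (F1). Agent 2 blocks 1, and $S_2$ avoids agent 0, so the chosen set is $S_3$. By (F2), agent 1 is paid $\pi(Z)$.

In $I$, agent 1 with zero costs can produce exactly this profile and collect both payments. Hence $V_1(Z)\ge\pi(Z)+M\ge V_1'(Z)-C_0+M$ for all large $Z$.
\end{proof}

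\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Take $Z$ large and put $X=V_1(Z)-2$. By Lemma~\ref{lem:gap}, $X$ is also large, and $X-1>V_1'(Z)$. Let agent 2 bid $\sigma_2(Z)$.

If agent 1 bids zero in $I$, then agent 2 blocks 1, and $S_3$ is excluded by (F1) and the choice of $C$. So $S_2$ is chosen, and agent 1 is paid $V_1(Z)$. Suppose now that her true costs are regular, have $y_1(2)=X+1$, and block 3. By bidding zero she would earn a profit of $1$. Under $S_1$ she loses and earns $0$, since only winners are paid. So her truthful bid leads to $S_2$.

In $I'$, if she bids $y_1(2)=X-1$ and blocks 3, then (F1) excludes $S_2$, and $S_1$ is chosen.

Repeat this argument with agents 1 and 2 exchanged, starting from $\sigma_1(X)$ and putting $Z^*=V_2(X)-2$. We obtain four regular profiles:
\[
\begin{array}{c|c|c|c}
\text{system}&y_1(2)&y_2(1)&\text{chosen set}\\\hline
I&X+1&Z&S_2\\
I&X&Z^*+1&S_1\\
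I'&X&Z^*-1&S_2\\
I'&X-1&Z&S_1
\end{array}
\]
Agent 3 bids $\sigma_3$ in all of them. Apply Lemma~\ref{lem:duel} with $a=2$ and $b=1$. The first two rows give $Z^*+1\le Z$, and the last two give $Z\le Z^*-1$. This is a contradiction.
\end{proof}

For undirected path auctions, triangles are the only obstacle.

\begin{corollary}\label{cor:graphs}
Let $G$ be an undirected multigraph in which every edge lies on an $s$-$t$ path and no edge separates $s$ from $t$. A deterministic false-name-proof mechanism that pays only winners exists on the owned subdivisions of $G$ if and only if every block of $G$ is a cycle.
\end{corollary}

\begin{proof}
The blocks form a chain, and an $s$-$t$ path consists of an independently chosen path through each block.

Suppose that all blocks are cycles, and run \CW{} on each cycle separately. By monopoly-freeness, no agent touches both sides of a cycle. Within one cycle each agent therefore touches one class, and $R_i=\Phi(S^*)$ for every loser $i$, who is paid $0$. Profits add up over the cycles, so the mechanism is false-name-proof.

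Otherwise, some block with entry $u$ and exit $v$ is not a cycle. It contains internally disjoint $u$-$v$ paths $L_1,L_2$. It also contains an ear, that is, a path that uses no edge of $L_1\cup L_2$ and meets it exactly in its two ends $x\ne y$. If one of $L_1,L_2$ contains both ends, reroute that path through the ear to obtain $L_3$. If not, say $x\in L_1$ and $y\in L_2$, and let $L_3$ follow $L_1$ to $x$, the ear to $y$, and $L_2$ to $v$. In both cases, the union of any two of $L_1,L_2,L_3$ contains exactly two $u$-$v$ paths. Extending all three by the same paths through the other blocks gives a triangle.
\end{proof}

\subsection{A Randomized Mechanism}

With randomization, an agent's expected payment can be moved to the event that she wins. We only need this event to have positive probability whenever she is owed something.

\begin{theorem}\label{thm:random}
For every $\varepsilon>0$, there is a randomized mechanism on all owned set systems that is false-name-proof in expectation and has frugality ratio at most $(1+\varepsilon)\bigl((m-1)2^{d-1}+d\bigr)$. In every outcome, it buys a feasible set, pays each winner at least her bid, and pays losers nothing.
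\end{theorem}

\begin{proof}
For each reported agent $j$, draw an independent log-normal variable $\xi_j$ with $\Ex[\xi_j]=1$ and $\Ex[1/\xi_j]=1+\varepsilon$. Run \CW{} with $\xi_j\mu_j$ in place of $\mu_j$. In the definition of $R_i$, also divide each bid by the $\xi_j$ of its bidder.

Call agent $i$ \emph{live} if there are positive numbers $\lambda_j$ and a feasible set $S$ such that
\[
\sum_{j\ne i}\lambda_jb_j(S)<\sum_{j\ne i}\lambda_jb_j(T)\quad\text{for all $T\in\F$ avoiding $i$.}
\]
The \emph{provisional} payment of a live agent is given by the formula of \CW{}, and that of any other agent is $0$. We first analyze these payments.

Suppose that $i$ is not live. Then $O_i(S^*)$ is at least the minimum of $O_i$ over the sets avoiding $i$, so the optimality of $S^*$ forces $b_i(S^*)=0$. Her truthful profit is thus $0$. If she manipulates, none of her identities is live, since a witness $(\lambda,S)$ for one of them restricts to a witness for $i$. So she cannot gain.

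Suppose that $i$ is live, and condition on the variables $\xi_j$ of the other agents. The function $g$ in \eqref{eq:g} is convex, with $g(0)=0$ and $g\ge0$, and so it is nondecreasing on $[0,\infty)$. Her truthful profit is $g(\xi_i\mu_i)$. By the proof of Theorem~\ref{thm:upper}, a manipulation yields at most $g(\sum_a\xi_a\mu'_a)$, where $\mu':=\sum_a\mu'_a\le\mu_i$. By convexity,
\[
\Ex\, g\Bigl(\sum_a\xi_a\mu'_a\Bigr)\le\sum_a\frac{\mu'_a}{\mu'}\,\Ex\, g(\xi_a\mu')\le\Ex\, g(\xi_i\mu_i).
\]
So the provisional payments are false-name-proof in expectation. They are at least the accepted bids, as before. The expected payment to $i$ is at most $\mu_i\Ex[R_i]\le(1+\varepsilon)\mu_i2^d\rho(c)$, which gives the stated ratio.

A live agent $i$ wins with some probability $\pi_i>0$, because she wins whenever each $1/(\xi_j\mu_j)$ is close to $\lambda_j$ and $\xi_i$ is large. Let $\Delta_i\ge0$ be the expected excess of her provisional payment over $b_i(S^*)$. Pay her $b_i(S^*)+\Delta_i/\pi_i$ when she wins, and nothing otherwise. Agents who are not live still receive $0$. This preserves all expected payments, for all reports.
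\end{proof}

\section{Concluding remarks}

The overpayment forced by false names is exponential in the number of agents who share a class, and only linear in the number of classes. Allowing agents to own several elements barely changes the optimal ratio. It does change the form of the mechanism, which must in general either pay losers or randomize.

Three questions are left open. We do not know whether randomization can remove the factor $m$ from Theorem~\ref{thm:few}. Beyond undirected paths, we have not characterized the set systems on which a deterministic mechanism can pay only winners. Finally, as in \cite{IKSY}, our agents cannot invent new feasible sets, and our mechanisms rely on this because their weights are read from the classes. It would be interesting to know what is achievable when agents can also report fictitious parallel elements.

\end{document}
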